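\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,url,hyperref}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PV}{\mathsf{P}}
\newcommand{\EV}{\mathsf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\epure}{\varepsilon_{\mathrm{pure}}}
\newcommand{\emix}{\varepsilon_{\mathrm{mix}}}

\begin{document}

\title{Sharp de Finetti theorems for stabilizer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor depending only on the prime local dimension, the worst-case error in the de Finetti theorem for $n$-qudit registers with stochastic orthogonal symmetry. The error has a cutoff at $n$ discarded registers for pure states and at $2n$ for mixed states. Earlier bounds required order $n^2$.
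\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quantum de Finetti theorem says that a symmetric state of many registers is close to a mixture of tensor powers once enough registers have been discarded. Such theorems are basic tools in entanglement theory, quantum cryptography and optimization; see \cite{CKMR}, \cite{R}, \cite{JWX}. Under permutation symmetry alone, the number of registers must grow like a power of the dimension of one register. Gross, Nezami and Walter \cite{GNW} found that far fewer suffice under the larger symmetry group of tensor powers of stabilizer states.

The setting is the following. Fix a prime $p$ and $n\geq 1$. A register of $n$ qudits is the Hilbert space $H$ with orthonormal basis $|x\rangle$, $x\in\F_p^n$. Thus $H^{\otimes t}$ has a basis $|X\rangle$ indexed by $n\times t$ matrices $X=(x_1,\dots,x_t)$. The {\it stochastic orthogonal group} $O_t$ consists of the $t\times t$ matrices over $\F_p$ which fix the all-ones vector and preserve $\sum_i z_i^2$. This sum is taken modulo $p$ for odd $p$, and modulo $4$ for $p=2$. The group contains the permutation matrices and acts on $H^{\otimes t}$ by $|X\rangle\mapsto|XO^{T}\rangle$.

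Write $t=s+m$ with $s,m\geq1$. For a state $\rho$ on $H^{\otimes t}$, let $\rho_s$ be the result of tracing out the last $m$ registers. Define
\[
\epure(n,m,s)=\max_{\rho}\ \min_{\sigma}\ d(\rho_s,\sigma),
\]
where $d$ is the trace distance, $\rho$ is given by a unit vector fixed by $O_t$, and $\sigma$ is a mixture of $s$-th tensor powers of pure stabilizer states. Define $\emix(n,m,s)$ in the same way, but let $\rho$ be any state commuting with $O_t$ and allow mixed stabilizer states in $\sigma$. We write $\epure(n,m)$ and $\emix(n,m)$ for the suprema over $s$.

The exponential de Finetti theorem of \cite[\S7]{GNW} states that
\[
\emix(n,m)\leq 2p^{(2n+2)^2/2}\,p^{-m/2}.
\]
It has a version for pure states, also with a prefactor exponential in $n^2$, and Belzig \cite{Bel} has examined possible applications. These bounds say nothing until $m$ has order $n^2$, and they leave open how many registers really have to be discarded. We answer this question by proving that
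\[
\epure(n,m)\asymp\min\{1,p^{(n-m)/2}\},\qquad \emix(n,m)\asymp\min\{1,p^{(2n-m)/2}\},
\]
with implied constants depending only on $p$. Moreover, the two errors tend to $1$ as $n-m$, respectively $2n-m$, tends to infinity. The upper bounds are Theorems \ref{pureupper} and \ref{mixupper}, and the lower bounds are Theorems \ref{purelower} and \ref{mixlower}. The paper \cite{GNW} has a second de Finetti theorem, for qubits, which assumes only one symmetry besides permutations and needs order $4^ns$ registers. Corollary \ref{anti} lowers this to $s+2n+O(1)$.

Section \ref{general} reduces the upper bounds to a classical statement: in a random element of an $O_t$-orbit, the first $s$ columns are nearly independent and uniform on an affine subspace. Comparisons of this kind go back to Diaconis and Freedman \cite{DF}. We need one in Hellinger distance which is valid for every orbit, however degenerate, and we obtain it by removing one column at a time. The lower bounds use states built from finite groups of Clifford unitaries. To locate the cutoff we adapt the second moment argument with transvections of Fulman, Larsen and Tiep \cite{FLT}. A fourth moment gives the rate of decay beyond the cutoff. The counting arguments are collected in Sections \ref{column} and \ref{transv}.

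The closest work in method is that of Chang, Caro, Larocca and West \cite{CCLW}, who showed that learning an $n$-qubit stabilizer state takes $n+O(1)$ copies; see also \cite{BCM} on cloning. They apply a Fourier transform over quadratic phases to the orbits of full affine rank, and our isometry $J$ in Section \ref{general} extends their transform to all orbits. Their lower bound is also a second moment calculation. A learning bound concerns one tensor power at a time. It does not by itself give a de Finetti theorem, since a fixed vector can be a superposition of about $p^{n^2/2}$ non-orthogonal tensor powers.

We do not treat composite local dimensions, and we have not optimized the dependence of the constants on $p$. The matching lower bounds above concern the supremum over $s$. If $s\geq 3$ is held fixed, we show that the threshold for small error is still $n+O(1)$ in the pure case. In the mixed case with $s$ fixed, we only place it between $n-O(1)$ and $2n+O(1)$.

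We use the following notation. The trace distance is $d(\rho,\sigma)=\frac12\tr|\rho-\sigma|$. It equals the maximum of $\tr E(\rho-\sigma)$ over $0\leq E\leq 1$, and it does not increase under quantum channels. For pure states with unit vectors $v,w$ it equals $(1-|\langle v,w\rangle|^2)^{1/2}$. For $a\in\F_p$ put $\psi(a)=e^{2\pi ia/p}$. Put $u(a)=\psi(a^2)$ if $p$ is odd, and $u(0)=1$, $u(1)=i$ if $p=2$. The symbol $\EV_{y\in W}$ denotes the uniform average over a finite set $W$.

\section{Invariant states: general bounds}\label{general}

We first describe the orbits of $O_t$, and then prove one upper bound and one lower bound which serve for both pure and mixed states.

Let $W\subseteq\F_p^n$ be an affine subspace of dimension $e$, with space of directions $W_0$. A {\it quadratic phase} on $W$ is a function $q$ from $W$ to the unit circle such that, for all $a,b\in W_0$, the quotient
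\[
\frac{q(x+a+b)\,q(x)}{q(x+a)\,q(x+b)}
\]
is independent of $x\in W$. This property is preserved by pullback along affine maps. Fix a base point in each $W$, taking it to be $0$ when $0\in W$, and let $\cQ(W)$ be the group of quadratic phases equal to $1$ there. In affine coordinates $\xi_1,\dots,\xi_e$ centered at the base point, its elements are
\[
\prod_i u(\xi_i)^{a_i}\cdot\psi\Bigl(\sum_{i<j}b_{ij}\xi_i\xi_j+\sum_ic_i\xi_i\Bigr),\qquad 0\leq a_i<p,\quad b_{ij},c_i\in\F_p.
\]
Hence $|\cQ(W)|=p^{e(e+3)/2}$.

The pure stabilizer states are the images of $|0\rangle$ under the Clifford group, the normalizer of the Pauli group. By their standard normal form \cite{DD}, \cite{HDD}, each is represented by exactly one of the vectors
\[
S_{W,q}=|W|^{-1/2}\sum_{x\in W}q(x)|x\rangle,\qquad q\in\cQ(W).
\]
A {\it mixed stabilizer state} is the reduction to $n$ qudits of a pure stabilizer state of $2n$ qudits. It is the normalized projection onto a stabilizer code, so it is either maximally mixed or singular.

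Let $\cF_t\subseteq H^{\otimes t}$ be the space of vectors fixed by $O_t$. We need two results of \cite{GNW}.

\begin{theorem}[\cite{GNW}]\label{gnw} Let $n,t\geq1$.
\begin{enumerate}[\rm(i)]
\item The action of $O_t$ commutes with $g^{\otimes t}$ for every Clifford unitary $g$.
\item The space $\cF_t$ is spanned by the vectors $S_{W,q}^{\otimes t}$.
\end{enumerate}
\end{theorem}

A tuple $X\in W^t$ defines a character $\mu_X$ of $\cQ(W)$ by $\mu_X(q)=\prod_iq(x_i)$. For any character $\mu$ of $\cQ(W)$, put
\[
\Omega_t(W,\mu)=\{X\in W^t: X\text{ has affine span }W,\ \mu_X=\mu\},\qquad N_t(W,\mu)=\frac{|\Omega_t(W,\mu)|}{|W|^t}.
\]
The next lemma is the form of Witt's theorem which underlies Theorem \ref{gnw}(ii). It is quickest to deduce it from that statement.

\begin{lemma}\label{orbits}
The non-empty sets $\Omega_t(W,\mu)$ are the orbits of $O_t$ on $(\F_p^n)^t$.
\end{lemma}

\begin{proof}
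These sets partition $(\F_p^n)^t$. Let $U$ be the span of their indicator vectors. The indicators of the orbits span $\cF_t$, so it suffices to prove $U=\cF_t$.

Let $X$ have affine span $W'$. The coefficient of $|X\rangle$ in $S_{W,q}^{\otimes t}$ is zero unless $W'\subseteq W$, in which case it is $|W|^{-t/2}\prod_iq(x_i)$. The restriction of $q$ to $W'$ is a constant multiple of an element of $\cQ(W')$. So this coefficient is constant on each $\Omega_t(W',\mu')$, and $\cF_t\subseteq U$.

Conversely, $\sum_q\overline{\mu(q)}S_{W,q}^{\otimes t}$ is a non-zero multiple of the indicator of $\{X\in W^t:\mu_X=\mu\}$. This indicator therefore lies in $\cF_t$, and hence in $U$. It is thus the indicator of $\Omega_t(W,\mu)$ plus indicators of sets $\Omega_t(W',\mu')$ with $W'\subsetneq W$. Induction on $\dim W$ gives $U\subseteq\cF_t$.
\end{proof}

Let $\omega^t_{W,\mu}$ be the indicator vector of $\Omega_t(W,\mu)$ scaled to length $1$, or $0$ if the set is empty. The non-zero ones form an orthonormal basis of $\cF_t$. Let $K$ be a Hilbert space with an orthonormal basis $e_{W,q}$ indexed by the pure stabilizer states. The vectors
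\[
f_{W,\mu}=|\cQ(W)|^{-1/2}\sum_{q\in\cQ(W)}\overline{\mu(q)}\,e_{W,q}
\]
form a second orthonormal basis of $K$. Define an isometry $J\colon\cF_m\to K$ by sending each non-zero $\omega^m_{W,\mu}$ to $f_{W,\mu}$. Since $\cF_{s+m}\subseteq H^{\otimes s}\otimes\cF_m$, we may apply $J$ to the last $m$ registers of a fixed vector.

In the following theorem, $A$ is an arbitrary auxiliary Hilbert space.

\begin{theorem}\label{genupper}
Let $t=s+m$ and $\alpha\geq0$. Suppose that for all $W$ and $\mu$,
\begin{equation}\label{hell}
\EV_{Y\in W^s}\sqrt{N_m(W,\mu\overline{\mu_Y})}\geq\alpha\sqrt{N_t(W,\mu)}.
\end{equation}
Then for every unit vector $\Psi\in\cF_t\otimes A$ there is a unit vector
\[
\Phi=\sum_{W,q}S_{W,q}^{\otimes s}\otimes e_{W,q}\otimes c_{W,q},\qquad c_{W,q}\in A,
\]
such that $\langle\Phi,(1\otimes J\otimes1)\Psi\rangle\geq\alpha$. Consequently, the reduced state of $\Psi$ on $H^{\otimes s}\otimes A$ is within trace distance $\sqrt{1-\alpha^2}$ of
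\begin{equation}\label{mixture}
\sum_{W,q}\bigl(|S_{W,q}\rangle\langle S_{W,q}|\bigr)^{\otimes s}\otimes|c_{W,q}\rangle\langle c_{W,q}|.
\end{equation}
\end{theorem}

\begin{proof}
Define
\[
\Phi_{W,\mu}=|W|^{-s/2}\sum_{Y\in W^s}|Y\rangle\otimes f_{W,\mu\overline{\mu_Y}}
=|\cQ(W)|^{-1/2}\sum_{q\in\cQ(W)}\overline{\mu(q)}\,S_{W,q}^{\otimes s}\otimes e_{W,q}.
\]
The second expression shows that these vectors are orthonormal. The first gives
\[
(1\otimes J^*)\Phi_{W,\mu}=|W|^{-s/2}\sum_{Y\in W^s}|Y\rangle\otimes\omega^m_{W,\mu\overline{\mu_Y}}.
\]
If $Y\in W^s$ and $Z\in\Omega_m(W,\mu\overline{\mu_Y})$, then $(Y,Z)\in\Omega_t(W,\mu)$. So the last vector is supported on $\Omega_t(W,\mu)$, and it is orthogonal to $\omega^t_{W',\mu'}$ whenever $(W',\mu')\neq(W,\mu)$. When $\Omega_t(W,\mu)$ is non-empty, we also get
\begin{align*}
\langle\Phi_{W,\mu},(1\otimes J)\omega^t_{W,\mu}\rangle
&=|W|^{-s/2}\sum_{Y\in W^s}\sqrt{\frac{|\Omega_m(W,\mu\overline{\mu_Y})|}{|\Omega_t(W,\mu)|}}\\
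&=\EV_{Y\in W^s}\sqrt{\frac{N_m(W,\mu\overline{\mu_Y})}{N_t(W,\mu)}}\ \geq\ \alpha.
\end{align*}

Now write $\Psi=\sum\omega^t_{W,\mu}\otimes a_{W,\mu}$, where the sum is over the orbits and $\sum\|a_{W,\mu}\|^2=1$. Put $\Phi=\sum\Phi_{W,\mu}\otimes a_{W,\mu}$. This is a unit vector of the required form. All cross terms in its inner product with $(1\otimes J\otimes1)\Psi$ vanish, so the inner product is at least $\alpha$. The two pure states are therefore within trace distance $\sqrt{1-\alpha^2}$. Tracing out $K$ proves the last assertion.
\end{proof}

We turn to lower bounds. Let $\Gamma$ be a finite group of unitaries on $H$. Let $\Gamma_0$ be a set of representatives for $\Gamma$ modulo its scalars, with $1\in\Gamma_0$. Put $\chi(g)=p^{-n}\tr g$, so that $|\chi(g)|<1$ unless $g$ is scalar. Let $\tau$ be the normalized trace on $H^{\otimes s}$, and write $\|B\|_r=\tau(|B|^r)^{1/r}$.

For the rest of this section $\Gamma$ and $m$ are fixed, and $s\to\infty$ through values for which $|\Gamma|$ divides $t=s+m$. Scalars of $\Gamma$ then act trivially on $H^{\otimes t}$. So $\sum_{g\in\Gamma_0}g^{\otimes t}$ is a positive multiple of the projection onto the $\Gamma$-fixed vectors. Its partial trace over $m$ registers is proportional to
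\[
h=\sum_{g\in\Gamma_0}\chi(g)^mg^{\otimes s}.
\]
Each summand is independent of the choice of representative. Since $\tau(g^{\otimes s})=\chi(g)^s\to0$ for non-scalar $g$, we have
\begin{equation}\label{limit}
\tau(h\,g^{\otimes s})\longrightarrow\chi(g^{-1})^m\qquad(g\in\Gamma).
\end{equation}
In particular $\tau(h)\to1$. So for large $s$ the projection can be normalized to a state $\rho^\Gamma$, and $\rho^\Gamma_s$ has density $h/\tau(h)$ with respect to $\tau$.

Let $\pi$ be the maximally mixed state on $H^{\otimes s}$. Fix a finite non-empty set $\cD$ of states on $H$, each maximally mixed or singular. Let $\Delta_s$ be the trace distance from $\rho_s^\Gamma$ to the convex hull of $\{\sigma^{\otimes s}:\sigma\in\cD\}$.

\begin{lemma}\label{reduce}
We have $\Delta_s\geq d(\rho^\Gamma_s,\pi)-o(1)$, and $d(\rho^\Gamma_s,\pi)=\frac12\|h-1\|_1+o(1)$.
\end{lemma}

\begin{proof}
The second assertion follows from $\tau(h)\to1$. For the first, let $\Pi$ project onto the sum of the supports of the $\sigma^{\otimes s}$ with $\sigma\in\cD$ singular. Then $\tau(\Pi)\to0$. Choose a projection $E$ with $\tr E(\rho_s^\Gamma-\pi)=d(\rho_s^\Gamma,\pi)$, and put $E'=(1-\Pi)E(1-\Pi)$. Every $\sigma'$ in the convex hull satisfies $\tr E'\sigma'\leq\tau(E')\leq\tau(E)$. On the other hand $\|E-E'\|_1\leq2\tau(\Pi)$, and $h$ has operator norm at most $|\Gamma|$. Hence $\tr E'\rho_s^\Gamma=\tr E\rho_s^\Gamma+o(1)$, and the test $E'$ gives the claim.
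\end{proof}

Let $\cT_j=\{g\in\Gamma_0:|\chi(g)|^2=p^{-j}\}$. For an integer $r\geq1$, consider the following conditions.
\begin{enumerate}[\rm(a)]
\item Every $g\in\Gamma_0$ with $g\neq1$ and $\chi(g)\neq0$ lies in some $\cT_j$ with $j$ a positive integer, and $|\cT_j|\leq4p^{jr+1}$ for all such $j$.
\item Each non-scalar element of $\Gamma$ is proportional to $gg'$ for at most $p^4$ pairs $(g,g')\in\cT_1^2$.
\item There are $L\geq p^{r-1}$ elements $T_1,\dots,T_L\in\Gamma$ and a number $\gamma$ with $|\gamma|^2=1/p$ such that $\chi(T_i)=\gamma$ for all $i$, and $\chi(T_i^aT_j^b)=\chi(T_i^a)\chi(T_j^b)$ for $i\neq j$ and $a,b\in\{\pm1\}$.
\end{enumerate}

\begin{theorem}\label{genlower}
Suppose that $\Gamma$ and $r$ satisfy {\rm(a)}, {\rm(b)} and {\rm(c)}.
\begin{enumerate}[\rm(i)]
\item For all $m$, we have $\liminf_s\Delta_s\geq1-8p^{m+1-r}$.
\item If $m\geq r+14$, then $\liminf_s\Delta_s\geq p^{(r-m)/2}/(8p^3)$.
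\end{enumerate}
\end{theorem}

\begin{proof}
For (i), put $\theta=(\gamma/|\gamma|)^m$ and measure the observable
\[
B=\sum_{i=1}^L\bigl(\theta\,T_i^{\otimes s}+\overline\theta\,(T_i^{-1})^{\otimes s}\bigr).
\]
Each summand has operator norm at most $2$. By (c), the summands are uncorrelated in the state $\pi$. So in that state $B$ has mean $o(1)$ and variance at most $4L$. By (c) and \eqref{limit}, their covariances in the state $\rho_s^\Gamma$ tend to $0$. In that state $B$ has mean $2Lp^{-m/2}+o(1)$ and variance at most $4L+o(1)$. Apply Chebyshev's inequality in both states to the event $B>Lp^{-m/2}$. This gives
\[
d(\rho^\Gamma_s,\pi)\geq1-8p^m/L-o(1),
\]
and (i) follows from Lemma \ref{reduce}.

For (ii), write $h=1+h_1+h_2$, where $h_1$ collects the terms from $\cT_1$. The operator $h_1$ is Hermitian, because $\cT_1$ is closed under inversion up to scalars. Put $x=p^{r-m}$ and $\delta^2=|\cT_1|p^{-m}$. The $T_i$ are distinct modulo scalars, since $|\chi(T_iT_j^{-1})|=1/p$ for $i\neq j$. Hence $\delta^2\geq x/p$.

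In computing moments under $\tau$, only the scalar products of group elements contribute to the limit. Thus $\|h_1\|_2^2\to\delta^2$. Next consider the quadruples in $\cT_1^4$ with $g_1g_2g_3g_4$ scalar. There are $|\cT_1|^2$ of them with $g_1g_2$ scalar, and by (b) at most $p^4|\cT_1|^2$ others. So $\|h_1\|_4^4\leq(1+p^4)\delta^4+o(1)$. H\"older's inequality now gives
\[
\|h_1\|_1\geq\frac{\|h_1\|_2^3}{\|h_1\|_4^2}\geq\frac{\delta}{2p^2}-o(1)\geq\frac{\sqrt x}{2p^{5/2}}-o(1).
\]
By (a),
\[
\lim_s\|h_2\|_2^2=\sum_{j\geq2}|\cT_j|p^{-jm}\leq4p\sum_{j\geq2}x^j\leq8px^2,
\]
so $\|h_2\|_1\leq3\sqrt p\,x+o(1)$. Since $m\geq r+14$, we have $\sqrt x\leq p^{-7}\leq1/(12p^3)$. It follows that
\[
\|h-1\|_1\geq\|h_1\|_1-\|h_2\|_1\geq\frac{\sqrt x}{4p^{5/2}}-o(1).
\]
Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{remark}
Let $p$ be odd and let $\Gamma$ be the image of $\mathrm{Sp}_{2n}(p)$ in a Weil representation. Then the limit of $\frac12\|h-1\|_1$ is the total variation distance to Plancherel measure after $m$ steps of the tensor product Markov chain of \cite{FLT}. That paper proves a cutoff at $m=2n$, and part (i) follows its method.
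\end{remark}

\section{Pure invariant states}\label{pure}

To apply Theorem \ref{genupper} we need the estimate \eqref{hell}. The case $s=1$ is Theorem \ref{onecolumn}, and the general case follows by iteration.

\begin{theorem}\label{pureupper}
For all $n,m,s\geq1$,
\[
\epure(n,m,s)\leq4p^{(n+3-m)/2}.
\]
More generally, for any unit vector in $\cF_{s+m}\otimes A$, the reduced state on $H^{\otimes s}\otimes A$ is within this distance of a state of the form \eqref{mixture}.
\end{theorem}

\begin{proof}
We may assume $14p^{n+3-m}<1$, since otherwise the bound exceeds $1$. Then $m\geq5$. For $k>m$ put $\alpha_k=(1-7p^{n+4-k})^{1/2}$. By Theorem \ref{onecolumn},
\[
\EV_{y\in W}\sqrt{N_{k-1}(W,\mu\overline{\mu_y})}\geq\alpha_k\sqrt{N_k(W,\mu)}
\]
for all $W$ and $\mu$. For $Y=(y_1,\dots,y_s)$ we have $\mu_Y=\mu_{y_1}\cdots\mu_{y_s}$. Averaging over one $y_i$ at a time therefore gives \eqref{hell} with $\alpha=\alpha_{m+1}\cdots\alpha_{m+s}$. Finally,
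\[
1-\alpha^2\leq7\sum_{k>m}p^{n+4-k}\leq14p^{n+3-m},
\]
and Theorem \ref{genupper} applies.
\end{proof}

\begin{remark}
The isometry $J$ does not depend on $s$. Take $\Psi=S_{W,q}^{\otimes(s+m)}$ in Theorem \ref{genupper} and let $s\to\infty$. We find that
\[
|\langle e_{W,q},JS_{W,q}^{\otimes m}\rangle|^2\geq1-14p^{n+3-m}.
\]
So one measurement on $m$ copies identifies any stabilizer state with at least this probability. For $p=2$ this recovers the sample bound of \cite{CCLW} up to an additive constant, though not their bound on running time.
\end{remark}

Next we show that both the threshold and the exponent in Theorem \ref{pureupper} are correct.

\begin{theorem}\label{purelower}
For all $n,m\geq1$,
\begin{enumerate}[\rm(i)]
\item $\epure(n,m)\geq1-8p^{m+1-n}$,
\item $\epure(n,m)\geq\frac{1}{8}p^{-10}\min\{1,p^{(n-m)/2}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma=\cQ(\F_p^n)$ act on $H$ by diagonal matrices. By Theorem \ref{verify}, it satisfies (a), (b) and (c) with $r=n$. Let $\Psi\in\cF_t$ be the unit vector proportional to $\sum_{q\in\Gamma}S_{\F_p^n,q}^{\otimes t}$. It is the uniform superposition of the basis vectors fixed by $\Gamma$.

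Apply to every register the channel which erases off-diagonal matrix entries. This turns the state of $\Psi$ into $\rho^\Gamma$. It turns $S_{W,q}$ into the uniform mixture of the $|x\rangle$ with $x\in W$, which is maximally mixed or singular. Take $\cD$ to be the set of these mixtures. Then $\epure(n,m,s)\geq\Delta_s$, so Theorem \ref{genlower} gives (i), and also (ii) for $m\geq n+14$.

Tracing out one more register shows that $\epure(n,m+1,s)\leq\epure(n,m,s+1)$. Hence $\epure(n,m)$ is non-increasing in $m$. For $m<n+14$ we conclude that $\epure(n,m)\geq\epure(n,n+14)\geq p^{-10}/8$.
\end{proof}

That proof lets $s$ tend to infinity. A different example shows that about $n$ registers must be discarded even when only a few are kept.

\begin{prop}\label{smalls}
If $c=\min\{s,n-m\}\geq1$, then
\[
\epure(n,m,s)\geq1-\frac{p^2}{p^c-1}.
\]
The same bound holds for $\emix(n,m,s)$.
\end{prop}

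\begin{proof}
Put $k=m+c=\min\{t,n\}$. Consider the $n\times t$ matrices whose first $k$ rows form a matrix $X$ with $XX^T=I_k$ and whose other rows vanish. This set is non-empty. It is preserved by $O_t$, whose elements satisfy $O^TO=I_t$. Let $\Psi$ be the uniform superposition over it.

Measure the first $k$ qudits of each retained register in the standard basis, obtaining $Y=(y_1,\dots,y_s)$. In the state $\Psi$ we have $X=(Y,Z)$ and $I_k-YY^T=ZZ^T$, where $Z$ has $m$ columns. So the kernel of $I_k-YY^T$ has dimension at least $c$ with probability $1$.

In a tensor power of a pure or mixed stabilizer state, the $y_i$ are independent and uniform on an affine subspace $W\subseteq\F_p^k$, say of dimension $e$. A vector $v\neq0$ lies in the kernel exactly when
\begin{equation}\label{kernel}
v=\sum_i(v\cdot y_i)\,y_i.
\end{equation}
This forces $v$ into the linear span of $W$, which has at most $p^{e+1}$ elements. Fix such a $v$ and condition on the numbers $v\cdot y_i$. If all of them vanish, then \eqref{kernel} fails. Otherwise its right side is uniform on a coset of $W_0\cap v^\perp$, so \eqref{kernel} holds with probability at most $p^{1-e}$. The expected number of non-zero kernel vectors is therefore at most $p^2$. By Markov's inequality, the kernel has dimension at least $c$ with probability at most $p^2/(p^c-1)$. This bound passes to mixtures, and the result follows.
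\end{proof}

\section{Mixed invariant states}\label{mixed}

The bounds for an arbitrary prime are in Section \ref{allp}. In Section \ref{qubits} we specialize to qubits and the anti-identity.

\subsection{Arbitrary prime dimension}\label{allp}

The upper bound follows by symmetric purification, as in \cite{CKMR} and \cite{GNW}.

\begin{theorem}\label{mixupper}
For all $n,m,s\geq1$,
\[
\emix(n,m,s)\leq4p^{(2n+3-m)/2}.
\]
\end{theorem}

\begin{proof}
Let $\rho$ commute with $O_t$. Then so does $\sqrt\rho$. Since $O_t$ permutes the basis vectors $|X\rangle$, the unit vector
\[
\Psi=\sum_X\sqrt\rho\,|X\rangle\otimes|X\rangle
\]
is fixed by the diagonal action of $O_t$ on $H^{\otimes t}\otimes H^{\otimes t}$. This is the usual action on $t$ registers of $2n$ qudits. Apply Theorem \ref{pureupper} to $\Psi$, and then trace out the added $n$ qudits of each retained register.
\end{proof}

The doubling of $n$ is not an artifact of this proof.

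\begin{theorem}\label{mixlower}
For all $n,m\geq1$,
\begin{enumerate}[\rm(i)]
\item $\emix(n,m)\geq1-8p^{m+1-2n}$,
\item $\emix(n,m)\geq\frac18p^{-10}\min\{1,p^{(2n-m)/2}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group of Clifford unitaries $g$ with $(\det g)^{2p}=1$. It is finite, and by Theorem \ref{verify} it satisfies (a), (b) and (c) with $r=2n$. By Theorem \ref{gnw}(i), the state $\rho^\Gamma$ commutes with $O_t$. Take $\cD$ to be the set of mixed stabilizer states, so that $\emix(n,m,s)\geq\Delta_s$. Theorem \ref{genlower} gives (i), and (ii) for $m\geq2n+14$. Monotonicity in $m$ gives the remaining cases, as in the proof of Theorem \ref{purelower}.
\end{proof}

\subsection{Qubits and the anti-identity}\label{qubits}

Let $p=2$. For $w\in\F_2^t$ of Hamming weight $6$, the {\it anti-identity} on the support of $w$ is the element
\[
z\mapsto z+(w\cdot z)\,w
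\]
of $O_t$. For states commuting with all permutations and with one anti-identity, \cite[\S7]{GNW} gives an error of order $2^n\sqrt{s/t}$. In fact these symmetries already generate $O_t$, as the proof below shows. See \cite{BELMO} for related generators of the full Clifford commutant.

\begin{cor}\label{anti}
Let $t=s+m\geq6$. Let $\rho$ be a state of $t$ registers of $n$ qubits which commutes with all permutations of the registers and with one anti-identity. Then $\rho_s$ is within trace distance $4\cdot2^{(2n+3-m)/2}$ of a mixture of $s$-th tensor powers of mixed stabilizer states.
\end{cor}

\begin{proof}
All anti-identities are conjugate under permutations. By Theorem \ref{mixupper}, it suffices to show that permutations and anti-identities generate $O_t$. We prove this for all $t\geq1$ by induction, the case $t=1$ being trivial.

Let $O\in O_t$ with $t\geq2$, and let $v$ be the image of the last standard basis vector $b$. The weight of $v$ is $1$ modulo $4$. Also $v$ is not the all-ones vector, because $O$ is invertible and fixes that vector. If $v$ has weight at least $5$, choose $w$ with five ones inside the support of $v$ and one outside. The corresponding anti-identity lowers the weight of $v$ by $4$. Repeating this and then permuting coordinates, we reduce to the case $Ob=b$. Then $O$ preserves $b^\perp$ and acts on it as an element of $O_{t-1}$.
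\end{proof}

\section{One column of a random element of an orbit}\label{column}

Here we prove the estimate used in Theorem \ref{pureupper}. We start with the orbits of non-constant vectors in $\F_p^t$. By Lemma \ref{orbits} with $n=1$, these are the non-empty sets $\Omega_t(\F_p,\nu)$.

\begin{lemma}\label{gauss}
Let $t\geq6$ and $\Omega=\Omega_t(\F_p,\nu)$. Then
\[
|\Omega|\geq\frac12p^{t-2},\qquad\Bigl|\sum_{z\in\Omega}\psi(z_1)\Bigr|\leq p^{t/2}.
\]
\end{lemma}

\begin{proof}
For $c\in\F_p$, orthogonality of characters gives
\[
\sum_{z:\,\mu_z=\nu}\psi(cz_1)=\frac1{p^2}\sum_{q\in\cQ(\F_p)}\overline{\nu(q)}\Bigl(\sum_{x\in\F_p}q(x)\psi(cx)\Bigr)\Bigl(\sum_{x\in\F_p}q(x)\Bigr)^{t-1}.
\]
The $p$ phases which are additive characters contribute $p^{t-2}$ if $c=0$, and $0$ otherwise. For each of the other $p^2-p$ phases, both inner sums have absolute value $\sqrt p$. Indeed, they are quadratic Gauss sums if $p$ is odd, and equal $1\pm i$ if $p=2$. These phases contribute at most $(1-1/p)p^{t/2}$ in absolute value.

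Removing the constant vectors changes the sum by at most $p\leq p^{t/2-1}$. Taking $c=1$ gives the second assertion. Taking $c=0$ gives $|\Omega|\geq p^{t-2}-p^{t/2}$, and the first assertion follows since $t/2\leq t-3$.
\end{proof}

\begin{theorem}\label{onecolumn}
Let $t\geq6$, let $W$ be an affine subspace of dimension $e$, and let $\mu$ be a character of $\cQ(W)$. Then
\[
\Bigl(\EV_{y\in W}\sqrt{N_{t-1}(W,\mu\overline{\mu_y})}\Bigr)^2\geq\bigl(1-7p^{e+4-t}\bigr)N_t(W,\mu).
\]
\end{theorem}

\begin{proof}
Put $\eta=p^{e+4-t}$. We may assume that $\eta<1/7$ and that $\Omega_t(W,\mu)$ is non-empty. Let $X=(x_1,\dots,x_t)$ be uniform on this orbit, and put
\[
\phi(y)=\frac{N_{t-1}(W,\mu\overline{\mu_y})}{N_t(W,\mu)}
=|W|\cdot\PV\bigl(x_1=y\text{ and }x_2,\dots,x_t\text{ have affine span }W\bigr).
\]
We must show that $(\EV\sqrt\phi)^2\geq1-7\eta$, the average being over $y\in W$.

For a non-constant affine function $\ell\colon W\to\F_p$, let $\ell(X)=(\ell(x_1),\dots,\ell(x_t))$. This vector is non-constant, since $X$ spans $W$. The rows of any $O\in O_t$ sum to $1$, so $\ell(XO^T)=O\ell(X)$. Hence $\ell(X)$ is uniform on one of the orbits in Lemma \ref{gauss}.

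Suppose that $x_2,\dots,x_t$ do not span $W$. Then their affine span misses $x_1$, so $\ell(X)=(1,0,\dots,0)$ for some non-constant $\ell$. There are fewer than $p^{e+1}$ choices of $\ell$. For each, the probability of this event is at most $2p^{2-t}$ by Lemma \ref{gauss}. Thus
\[
\EV\phi\geq1-2p^{e+3-t}\geq1-\eta.
\]

Next let $\ell$ run over the $p^e$ affine functions vanishing at the base point of $W$. Parseval's identity and Lemma \ref{gauss} give
\[
\EV\phi^2\leq|W|\sum_{y\in W}\PV(x_1=y)^2=\sum_\ell\bigl|\EV_X\psi(\ell(x_1))\bigr|^2
\leq1+p^e\bigl(2p^{2-t/2}\bigr)^2=1+4\eta.
\]
By H\"older's inequality, $\EV\phi\leq(\EV\sqrt\phi)^{2/3}(\EV\phi^2)^{1/3}$. Therefore
\[
\bigl(\EV\sqrt\phi\bigr)^2\geq\frac{(1-\eta)^3}{1+4\eta}\geq1-7\eta.\qedhere
\]
\end{proof}

\section{Neighboring stabilizer states and transvections}\label{transv}

It remains to check conditions (a), (b) and (c) of Section \ref{general} for the two groups used above. Call two pure stabilizer states {\it neighbors} if their inner product has squared modulus $1/p$. The count in the first part of the next lemma is well known; compare \cite{KG}.

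\begin{lemma}\label{neighbors}
Let $S$ be a pure stabilizer state of $r$ qudits.
\begin{enumerate}[\rm(i)]
\item For every pure stabilizer state $S'\neq S$, the number $|\langle S,S'\rangle|^2$ is $0$ or $p^{-j}$ with $j$ a positive integer. The value $p^{-j}$ occurs for at most $4p^{jr+1}$ states $S'$.
\item If $S'\neq S$, then $S$ and $S'$ have at most $p^4$ common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
After applying a Clifford unitary we may take $S=|0\rangle$. Then $|\langle S,S_{W,q}\rangle|^2$ is $1/|W|$ if $0\in W$, and $0$ otherwise. The number of linear subspaces of dimension $j$ in $\F_p^r$ is at most
\[
p^{j(r-j)}\prod_{i\geq1}(1-p^{-i})^{-1}\leq4p^{j(r-j)}.
\]
Each supports $p^{j(j+3)/2}$ stabilizer states. Since $j(r-j)+j(j+3)/2\leq jr+1$, this proves (i).

The neighbors of $S$ are the states $S_{\Lambda,q}$ with $\Lambda$ a line through $0$. Let $S'$ have support $W\neq\{0\}$. Then
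\[
|\langle S_{\Lambda,q},S'\rangle|^2\leq\frac{|\Lambda\cap W|^2}{p|W|},
\]
so a common neighbor must satisfy $|W|\leq|\Lambda\cap W|^2$. This implies that $|W|\leq p^2$ and that $\Lambda$ contains a non-zero point of $W$. There are thus at most $p^2$ choices for $\Lambda$, and $p^2$ choices of $q$ for each.
\end{proof}

\begin{theorem}\label{verify}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} hold in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\Gamma=\cQ(\F_p^n)$, acting by diagonal matrices, and $r=n$.
\item $\Gamma$ is the group of Clifford unitaries with $(\det g)^{2p}=1$, and $r=2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) put $S=p^{-n/2}\sum_x|x\rangle$. In case (ii) put $S=p^{-n/2}\sum_x|x\rangle\otimes|x\rangle$, and let $\Gamma$ act on the first factor. In both cases $S$ is a stabilizer state of $r$ qudits, and $\chi(g)=\langle S,gS\rangle$. In particular the stabilizer states $gS$ with $g\in\Gamma_0$ are distinct. Condition (a) now follows from Lemma \ref{neighbors}(i).

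Suppose that a non-scalar $k\in\Gamma$ is proportional to $gg'$, where $g,g'\in\cT_1$. Then $gS$ is a common neighbor of the distinct states $S$ and $kS$. Also $g$ determines $g'$. So (b) follows from Lemma \ref{neighbors}(ii).

For (c), recall that the Pauli operators modulo scalars form the vector space $\F_p^{2n}$, in which the diagonal ones form a subspace $\F_p^n$. Take the one-dimensional subspaces of $\F_p^n$ in case (i), and of $\F_p^{2n}$ in case (ii). There are $L=(p^r-1)/(p-1)\geq p^{r-1}$ of them. Represent them by Pauli operators $P_1,\dots,P_L$ with $P_i^p=1$. Let $T_i$ act as $u(a)$ on the $\psi(a)$-eigenspace of $P_i$. This unitary induces a symplectic transvection on $\F_p^{2n}$.

In case (i) we choose $P_i=\mathrm{diag}(\psi(\ell_i(x)))$ with $\ell_i$ linear, and then $T_i=\mathrm{diag}(u(\ell_i(x)))$ lies in $\Gamma$. In case (ii), each $P_i$ is conjugate to a Pauli operator of this form by a Clifford unitary. Hence $T_i$ is a Clifford unitary, and it lies in $\Gamma$ because $u^{2p}=1$.

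All $p$ eigenspaces of $P_i$ have the same dimension. So $\chi(T_i)=p^{-1}\sum_au(a)$, which is independent of $i$ and has modulus $p^{-1/2}$. Finally, if $i\neq j$ and $0\leq a,b<p$, then $\chi(P_i^aP_j^b)=0$ unless $a=b=0$. It follows that
\[
\chi\bigl(f(P_i)f'(P_j)\bigr)=\chi\bigl(f(P_i)\bigr)\,\chi\bigl(f'(P_j)\bigr)
\]
for all polynomials $f,f'$. Since $T_i$ and $T_i^{-1}$ are polynomials in $P_i$, this proves (c).
\end{proof}

\end{document}
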